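# Dichromatic lenses as invariant curves: a short proof of the Gutiérrez–Sabra theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gutiérrez and Sabra proved that a single plane lens can collimate two colours from a point source if the ratio $k$ of source distance to thickness is small, and cannot if $k$ exceeds an explicit constant $\kappa$. We give a short, self-contained proof that uses no functional differential equations. The lower face is an invariant curve of one ray-tracing map, and existence and uniqueness for every $k<\kappa$ follow from a $2\times2$ determinant and a geometric series. We also show that there is no solution when $k=\kappa$.

## 1. The problem and the results

Let $1<n_r<n_b$ be the refractive indices of the lens for two colours. Put $e=(0,1)$ and $x(t)=(\sin t,\cos t)$, where $t$ ranges over a nondegenerate compact interval $I\subset(-\pi/2,\pi/2)$. Rays leave the origin in the directions $x(t)$ and meet the lower face $X=\rho x$, where $\rho\in C^2(I)$ is positive. Let $\nu$ be the unit normal of this face with $x\cdot\nu>0$.

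For $i\in\{r,b\}$, the refracted unit direction $m_i$ and the upper face $f_i$ for colour $i$ are defined by

$$
\begin{gathered}
n_im_i=x+\Big(\sqrt{n_i^2-1+(x\cdot\nu)^2}-x\cdot\nu\Big)\nu,\\
f_i=X+\ell_im_i,\qquad \ell_i=\frac{C_i-\rho(1-\cos t)}{n_i-e\cdot m_i}.
\end{gathered}\tag{1}
$$

A *solution on $I$* of Problem B of [GS] consists of $\rho$, constants $C_r,C_b$, and a $C^1$ map $\varphi:I\to I$ such that

$$f_r=f_b\circ\varphi .$$

The side conditions are $\ell_i>0$, $f_i'\neq0$ and $e\cdot m_i\ge1/n_i$ (no total reflection).

Every solution has $0\in I$ and $\ell_r(0)=\ell_b(0)$, by Step 0 below. Its *data* are the source distance $\rho_0=\rho(0)$ and the thickness $d_0=\ell_r(0)$. Set

$$
k=\frac{\rho_0}{d_0},\qquad \Delta_i=\frac{n_i}{n_i-1},\qquad \kappa=\frac{(\Delta_r-\Delta_b)^2}{4\Delta_r\Delta_b}.
$$

**Theorem 1.** *Fix data $\rho_0,d_0>0$.*

*(a) Suppose $k<\kappa$, and let $\lambda$ be the root in $(-1,0)$ of $k(1-\lambda)^2+4\kappa\lambda=0$. For all small $\delta>0$ there is a real-analytic solution on $[-\delta,\delta]$ with these data, with $\varphi'(0)=\lambda$ and $|\varphi(t)|\le|t|$. Every solution with the same data and $|\varphi'(0)|\le1$ coincides with it near $0$.*

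*(b) If $k>\kappa$, there is no solution.*

**Theorem 2.** *(a) If $k<\kappa$ and $\delta$ is small enough, the solution above is the only one on $[-\delta,\delta]$ with the given data. No condition on $\varphi'(0)$ is needed.*

*(b) If $k=\kappa$, there is no solution.*

Thus the problem is solvable if and only if $k<\kappa$.

### Previous results

Friedman and McLeod [FM], Rogers [R], and van-Brunt and Ockendon [BO] treated related focusing problems by functional differential equations.

Gutiérrez and Sabra proved existence and local uniqueness for $k$ below an unspecified constant $C(r,b)<\kappa$, and nonexistence for $k>\kappa$ [GS, Theorem 5.13 and Corollary 5.10]. They encode the lens in five equations of the form
$$Z'=H(t;Z,Z\circ z_1;Z',Z'\circ z_1).$$
They then prove a general existence theorem for such systems, construct a norm in which its hypotheses hold, and recover the lens from $Z$. That theorem does not apply near $k=\kappa$ [GS, Remark 5.14].

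The simplest earlier proof I know is by Al Masri, Najjar, Sabra, Said and Sattouf [ANSSS]. They use three equations and replace the choice of norm by a spectral-radius condition. They enlarge the admissible range, prove that the lens is symmetric, and deduce a three-dimensional version. Their proof still needs a general existence theorem, proved by contraction on a set of $C^1$ functions with Lipschitz derivative. It also needs the equivalence of the differentiated system with the optical problem, and a verification of the spectral condition.

### What is new

The main contribution is the proof of Theorem 1, which is contained entirely in Section 2. The difficulty in [GS] and [ANSSS] is that unknown functions and their derivatives are evaluated at another unknown, $\varphi$. We choose a parameter in which $\varphi$ is the known linear map $s\mapsto\lambda s$, and this difficulty disappears. Beyond calculus, we use only the analytic inverse function theorem and the fact that uniform limits of holomorphic functions are holomorphic.

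In view of [ANSSS], I claim no priority for existence in any part of the range $k<\kappa$. Theorem 2 is new as far as I know. The uniqueness theorems for the systems in [GS] and [ANSSS] prescribe $Z'(0)$, and neither existence theorem applies at $k=\kappa$. For completeness, Section 5 gives short proofs of the other two nonexistence theorems of [GS].

The ingredients are classical. Tracing the two colours back and forth is Schulz's idea [S], and the contact property of ray tracing goes back to Hamilton and Lie. The parametrization in Step 3 is Poincaré's [P]; see also [H] and [CFL]. The fixed-point observation in Step 0 is from [GS]. We prove all that we use from these sources.

## 2. Proof of Theorem 1

### Step 0. The optical path and the axial ray

By (1), $|X|+n_i|f_i-X|-e\cdot f_i=C_i$. Differentiating gives

$$
(n_im_i-e)\cdot df_i=(n_im_i-x)\cdot dX. \tag{2}
$$

Along a lower face the right side vanishes. So $n_im_i-e$ is normal to $f_i$, which is Snell's law for exit in the direction $e$.

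For a solution, $\varphi$ has a fixed point $t_0$. There $\ell_rm_r=\ell_bm_b$, so $\ell_r=\ell_b$ and $m_r=m_b=:m$. Both $n_rm-x$ and $n_bm-x$ are multiples of $\nu$, so $x=m=\nu$. Likewise $n_rm-e$ and $n_bm-e$ are both normal to the upper face, so $m=e$. Hence

$$t_0=0,\qquad \rho'(0)=0,\qquad C_i=(n_i-1)d_0 .$$

We rescale so that $d_0=1$, $\rho_0=k$ and $C_i=n_i-1$.

### Step 1. The ray-tracing map

Describe a point together with a normal direction by three independent variables $z=(t,q,h)$:

$$
\rho=k\exp h,\qquad X=\rho\,x(t),\qquad \nu=\frac{x(t)-q\,x'(t)}{\sqrt{1+q^2}} .
$$

Then $\nu\cdot dX=\rho(1+q^2)^{-1/2}\alpha$, where $\alpha=dh-q\,dt$. A lower face is therefore the same thing as a $C^1$ curve, parametrized by $t$, on which $\alpha$ vanishes:

$$j(t)=(t,h'(t),h(t)).$$

Formulas (1) define $m_i$, $\ell_i$ and $f_i=(f_{i1},f_{i2})$ as analytic functions of $z$ near $0$, and (2) holds identically in $z$. Define $\sigma_i$ by $n_im_i-e\parallel(\sigma_i,1)$. The map

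$$R_i=(f_{i1},\sigma_i,f_{i2})$$

records the exit point and the normal there.

Up to errors $O(|z|^2)$ we have $\nu=(t-q,1)$, $m_i=(t-q/\Delta_i,1)$ and $\ell_i=1$. Hence $R_i(0)=(0,0,k+1)$ and

$$
R_i'(0)=\begin{pmatrix}A_i&0\\0&k\end{pmatrix},\qquad
A_i=\begin{pmatrix}k+1&-1/\Delta_i\\ \Delta_i&-1\end{pmatrix},\qquad \det A_i=-k. \tag{3}
$$

So $T=R_b^{-1}\circ R_r$ is an analytic local diffeomorphism fixing $0$. It follows a red ray up through the lens and a blue ray back down.

For a solution, $f_r$ and $f_b$ have the same point and the same normal at the parameters $t$ and $\varphi(t)$. Thus, near $t=0$,

$$
R_r\circ j=R_b\circ j\circ\varphi,\qquad\text{that is,}\qquad T\circ j=j\circ\varphi. \tag{4}
$$

Conversely, (4) contains the equation $f_r=f_b\circ\varphi$.

Finally, $n_im_i-x$ is a multiple of $\nu$, so (2) has the form
$$df_{i2}+\sigma_i\,df_{i1}=a_i\alpha$$
with $a_i$ analytic. By (3), $a_i(0)=k$. The left side is the pullback by $R_i$ of a single form, the same for both colours. Since $R_b\circ T=R_r$, we get

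$$
T^*\alpha=a\,\alpha,\qquad a=\frac{a_r}{a_b\circ T},\qquad a(0)=1. \tag{5}
$$

### Step 2. The eigenvalues

For a solution, put $\mu=\varphi'(0)$ and $c=h''(0)$, so that $j'(0)=(1,c,0)$. Differentiating (4) at $0$ gives $A_r\binom1c=\mu A_b\binom1c$. Using $\Delta_r/\Delta_b+\Delta_b/\Delta_r=2+4\kappa$, we find

$$
0=-\det(A_r-\mu A_b)=k(1-\mu)^2+4\kappa\mu. \tag{6}
$$

Equivalently, $\mu+1/\mu=2-4\kappa/k$. If $k>\kappa$, the right side lies in $(-2,2)$ and there is no real root. **This proves (b).** Note also that real roots of (6) are negative, so $\varphi(I)\subset I$ forces $0$ to be interior to $I$.

Now let $k<\kappa$. The roots are $\lambda\in(-1,0)$ and $1/\lambda$, so $T'(0)$ has the three distinct eigenvalues $\lambda,1/\lambda,1$. The second row of $A_r-\mu A_b$ shows that a root $\mu$ has the eigenvector

$$
(1,c_\mu,0),\qquad c_\mu=\frac{\Delta_r-\mu\Delta_b}{1-\mu}.
$$

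The first row reads $k+1-c_\mu/\Delta_r=\mu\,(k+1-c_\mu/\Delta_b)$. If either side vanished, we would have $(k+1)\Delta_r=c_\mu=(k+1)\Delta_b$, which is false. Therefore

$$
k+1-c_\mu/\Delta_i\neq0\qquad(i=r,b). \tag{7}
$$

### Step 3. Existence

Let $V=(1,c_\lambda,0)$. Give $\mathbb C^3$ the maximum norm in a real eigenbasis of $T'(0)$ whose first vector is $V$. Extend $S=T^{-1}$ holomorphically near $0$. Since $\|S'(0)\|=|\lambda|^{-1}<\lambda^{-2}$, the map $S$ is $L$-Lipschitz on some ball $B$ about $0$, with $\theta:=L\lambda^2<1$.

On a small complex disc $|s|\le\varepsilon$ define

$$K_0(s)=sV,\qquad K_{p+1}(s)=S(K_p(\lambda s)).$$

Since $S'(0)\lambda V=V$, we have $|K_1(s)-K_0(s)|\le M|s|^2$ for some $M$. Shrink $\varepsilon$ until $\varepsilon+M\varepsilon^2/(1-\theta)$ is less than the radius of $B$. By induction, every $K_p$ takes values in $B$, and for $p\ge1$

$$
|K_{p+1}(s)-K_p(s)|\le L\,|K_p(\lambda s)-K_{p-1}(\lambda s)|\le M\theta^p|s|^2 .
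$$

The limit $K$ is holomorphic, is real for real $s$, and satisfies

$$
K(s)=sV+O(s^2),\qquad T(K(s))=K(\lambda s). \tag{8}
$$

This curve is automatically a lower face. Write $K^*\alpha=\gamma(s)\,ds$. By (5) and (8),

$$a(K(s))\,\gamma(s)=\lambda\,\gamma(\lambda s).$$

On a small real interval centred at $0$ we have $a(K(s))\ge|\lambda|^{1/2}$. There $\max|\gamma|\le|\lambda|^{1/2}\max|\gamma|$, so $\gamma=0$.

The $t$-coordinate $\tau(s)=s+O(s^2)$ of $K$ is locally invertible. Put

$$j_\lambda=K\circ\tau^{-1},\qquad \varphi_\lambda(t)=\tau\big(\lambda\,\tau^{-1}(t)\big).$$

Then $j_\lambda$ is an analytic lower face, and (8) becomes (4). Since $\varphi_\lambda'(0)=\lambda$, we have $|\varphi_\lambda(t)|\le|t|$ near $0$.

At $t=0$ we have $\ell_i=1$ and $e\cdot m_i=1$, and $f_{i1}'\ne0$ by (7). So the side conditions hold near $0$, and we have a solution on every small interval $[-\delta,\delta]$.

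### Step 4. Uniqueness

In the eigencoordinates $(\zeta,\omega)\in\mathbb R\times\mathbb R^2$, the curve $K$ is a graph $\omega=\psi(\zeta)$ with $\psi(0)=\psi'(0)=0$. Put $E=\omega-\psi(\zeta)$ and use $(\zeta,E)$ as coordinates.

The map $S$ preserves $\{E=0\}$ near $0$, and $\partial_E(E\circ S)(0)=\operatorname{diag}(\lambda,1)$ has norm $1$. Fix $\Lambda>1$ with $\Lambda^2|\lambda|<1$. The mean value inequality gives

$$|E(S(z))|\le\Lambda\,|E(z)|\qquad\text{near }0.$$

Let $(j,\varphi)$ satisfy (4), with $j(0)=0$ and $|\varphi'(0)|\le1$. By Step 2, $\varphi'(0)=\lambda$. For small $t$ we therefore have $|\varphi(t)|\le\Lambda|\lambda||t|$. We also have $|E(j(t))|\le C|t|$, because $j$ is $C^1$. Iterating $j=S\circ j\circ\varphi$ gives

$$
|E(j(t))|\le\Lambda^p\,|E(j(\varphi^{p}(t)))|\le C(\Lambda^2|\lambda|)^p|t|\longrightarrow0 .
$$

So $j(t)$ lies on the curve $K$. Thus $j=j_\lambda$ near $0$, and then $\varphi=\varphi_\lambda$ near $0$ by (4). ∎

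## 3. Complements on uniqueness

### The system of Gutiérrez and Sabra

Theorem 5.13 of [GS] is also phrased as unique local solvability of their auxiliary system, with $Z(0)=0$ and a prescribed vector $Z'(0)=P$. We check that this formulation follows too.

Their second, third and fifth equations amount to
$$z_2'=z_4,\qquad z_3'=z_5+\rho_0,\qquad z_5'=\big((\rho_0-z_2)\tan t\big)''.$$
With $Z(0)=0$, these say exactly that

$$
Z=\big(\varphi,\ \rho_0-\rho\cos t,\ \rho\sin t,\ -(\rho\cos t)',\ (\rho\sin t)'-\rho_0\big),
$$

where $\rho\in C^2$, $\rho(0)=\rho_0$ and $\rho'(0)=\varphi(0)=0$. Their first and fourth equations are the derivatives of

$$
f_{r1}=f_{b1}\circ\varphi,\qquad m_{r1}\,|m_b\circ\varphi-e/n_b|=(m_{b1}\circ\varphi)\,|m_r-e/n_r|,
$$

solved for $z_1'$ and $z_4'$. The division by $f_{b1}'$ is allowed by (7).

Both identities hold at $0$, so they are equivalent to their derivatives. The second says that $\sigma_r=\sigma_b\circ\varphi$. Since $f_{i2}'=-\sigma_if_{i1}'$, together they imply $f_{r2}=f_{b2}\circ\varphi$. Thus the system is locally equivalent to (4). Their vector $P$ is $(\lambda,0,\rho_0,\rho_0(1-c_\lambda),0)$, so Steps 3 and 4 give their statement for every $k<\kappa$.

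### Proof of Theorem 2(a)

The map $T^{-1}$ has the same eigenvalues at $0$ as $T$, and it too multiplies $\alpha$ by a factor equal to $1$ at $0$. So Steps 3 and 4 apply to it. Hence for each $\mu\in\{\lambda,1/\lambda\}$ there is exactly one germ $(j_\mu,\varphi_\mu)$ satisfying (4) with $\varphi_\mu'(0)=\mu$.

Let $U$ be an open neighbourhood of $0$ on which $R_r$ and $R_b$ are injective. Choose $\delta_0$ so that the following hold on $[-\delta_0,\delta_0]$:

- both pairs satisfy (4), with $j_\mu$ and $j_\mu\circ\varphi_\mu$ taking values in $U$;
- $\varphi_{1/\lambda}'<-1<\varphi_\lambda'<0$.

Let $(j,\varphi)$ be any solution on $[-\delta,\delta]$ with $\delta<\delta_0$, and put $\mu=\varphi'(0)$. Let $\delta_1\in(0,\delta]$ be maximal such that

$$
j=j_\mu\quad\text{and}\quad j\circ\varphi=j_\mu\circ\varphi_\mu\qquad\text{on }[-\delta_1,\delta_1]. \tag{9}
$$

Suppose $\delta_1<\delta$, and take $|t|$ slightly larger than $\delta_1$. Then $j(t)$ and $j(\varphi(t))$ lie in $U$, and $R_r(j(t))=R_b(j(\varphi(t)))$.

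- If $\mu=\lambda$, then $|\varphi(t)|<\delta_1$, and $\varphi(t)=\varphi_\mu(s)$ for some $s$ near $\pm\delta_1$. Hence $R_r(j(t))=R_r(j_\mu(s))$. This gives $j(t)=j_\mu(s)$, and so $s=t$.
- If $\mu=1/\lambda$, then $t\in\varphi([-\delta_1,\delta_1])$, so $j(t)=j_\mu(t)$ by (9). Injectivity of $R_b$ gives $j(\varphi(t))=j_\mu(\varphi_\mu(t))$.

In both cases (9) extends to a larger interval, a contradiction. So $\delta_1=\delta$. Since $\varphi$ maps $[-\delta,\delta]$ into itself, $\mu=1/\lambda$ is impossible. ∎

**Remarks.** The pair $(\rho(-t),-\varphi(-t))$ is also a solution, so $\rho$ is even. Rotation about the axis then gives a three-dimensional lens, as in [ANSSS]. The germ $j_{1/\lambda}$ is a physical lens too. It solves the problem with the two colours exchanged, and is excluded here only by the convention $\varphi(I)\subset I$.

## 4. The critical ratio: proof of Theorem 2(b)

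We show that red rays minimize the optical path over the exit point and blue rays maximize it. At $k=\kappa$ these two facts conflict at fourth order.

Suppose there is a solution with $k=\kappa$. By Step 2, $\mu=-1$ and $c=(\Delta_r+\Delta_b)/2$. Put $D=\Delta_r-\Delta_b>0$ and $g=2c/D>1$. Then

$$
\Delta_r=\tfrac D2(g+1),\qquad \Delta_b=\tfrac D2(g-1),\qquad 1/k=g^2-1 .
$$

By (3), $f_{r1}'(0)=gk$, $f_{b1}'(0)=-gk$ and $\sigma_r'(0)=D/2$. So near the axis the two faces are graphs

$$X(\xi)=(\xi,\,k+u(\xi)),\qquad Y(\eta)=(\eta,\,k+1+v(\eta)).$$

The function $u$ is $C^2$. So is $v$, because $v'\circ f_{r1}=-\sigma_r$ is $C^1$. Both vanish at $0$ together with their first derivatives, and

$$
u''(0)=\frac{c-1}{k},\qquad v''(0)=-\frac{D}{2gk}=-\frac{c}{g^2k}.
$$

With $\Phi(W)=|W|-e\cdot W$, define

$$
\begin{aligned}
G_i(\xi,\eta)&=\frac{|X|+n_i|Y-X|-e\cdot Y}{n_i-1}-1\\
&=v(\eta)-u(\xi)+(\Delta_i-1)\Phi(X)+\Delta_i\Phi(Y-X).
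\end{aligned}
$$

By Step 0, $G_i(\xi,\cdot)$ and its derivative vanish at the exit point of the ray of colour $i$ through $X(\xi)$. Moreover, $\partial_\eta^2G_i(0,0)=v''(0)+\Delta_i$. This equals $\Delta_r/g>0$ for red and $-\Delta_b/g<0$ for blue. Hence $G_r\ge0\ge G_b$ near $(0,0)$, and for small $s>0$

$$
\Sigma(s):=\sum_{\xi=\pm s}\big[G_r(\xi,g\xi)-G_b(-\xi,g\xi)\big]\ge0. \tag{10}
$$

The terms $v-u$ cancel exactly in this sum, so $C^2$ regularity suffices to expand it to fourth order. We use
$$\Phi(y_1,y_2)=\frac{y_1^2}{2y_2}-\frac{y_1^4}{8y_2^3}+O(y_1^6).$$
For $|\xi|=s$ this gives

$$
\begin{aligned}
\Phi(X(\xi))&=\frac{s^2}{2k}-\frac{(2c-1)s^4}{8k^3}+o(s^4),\\
\Phi\big(Y(g\xi)-X(\pm\xi)\big)&=\frac{(g\mp1)^2s^2}{2}\Big(1+\frac{(2c-1)s^2}{2k}\Big)-\frac{(g\mp1)^4s^4}{8}+o(s^4).
\end{aligned}
$$

We also have $k^{-2}+2k^{-1}=g^4-1$ and

$$
\begin{aligned}
\Delta_r(g-1)^2-\Delta_b(g+1)^2&=-D/k,\\
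\Delta_r(g-1)^4-\Delta_b(g+1)^4&=-(3g^2+1)D/k.
\end{aligned}
$$

The quadratic terms in $\Sigma$ cancel, leaving

$$
\Sigma(s)=\frac{D}{4k}\Big[3g^2+1-(2c-1)(g^4-1)\Big]s^4+o(s^4).
$$

Since $\Delta_b>1$, we have $2c-1=\dfrac{2g\Delta_b}{g-1}-1>\dfrac{g+1}{g-1}$. Therefore

$$(2c-1)(g^4-1)>(g+1)^2(g^2+1)>3g^2+1 .$$

So $\Sigma(s)<0$ for small $s>0$, contradicting (10). ∎

## 5. The other nonexistence theorems

Theorems 3.1 and 5.2 of [GS] concern lenses in $\mathbb R^3$ with exit direction $w$. The parameter $t$ ranges over a compact convex planar set with nonempty interior, and $\varphi$ is a continuous self-map of that set. There are two settings.

- For a point source, use (1) with $e$ replaced by $w$ and $\cos t$ by $w\cdot x$.
- For a vertical beam (Problem A), take $x\equiv e=(0,0,1)$, $X=(t,u(t))$ and
$$\ell_i=\frac{C_i-(e-w)\cdot X}{n_i-w\cdot m_i}.$$

As before, the $f_i$ are immersions, $\ell_i>0$, $w\cdot m_i\ge1/n_i$ and $f_r=f_b\circ\varphi$.

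**Proposition 3** ([GS]). *In both settings, a solution can exist only if $w$ is one of the incident directions. In Problem A with $w=e$, both faces lie in horizontal planes.*

*Proof.* Since $f_b$ is an immersion, $\varphi$ is $C^1$. So the tangent planes of $f_r$ at $t$ and of $f_b$ at $\varphi(t)$ agree. Identity (2) holds with $w$ in place of $e$; for the vertical beam, replace $|X|$ by $e\cdot X$ in its derivation. Brouwer's theorem gives a fixed point of $\varphi$, and there the argument of Step 0 gives $x=m=w$.

In Problem A with $w=e$, the nonzero vector $n_im_i-e$ is normal to both faces. Hence $\nu\circ\varphi=\nu$. Also, $\ell_im_i$ depends only on $\nu$. So the displacement

$$X(\varphi(t))-X(t)=(\ell_rm_r-\ell_bm_b)(t)$$

is constant along each orbit of $\varphi$. Since $X$ is bounded, the displacement is zero. Thus $m_r=m_b$ everywhere, which forces $\nu\equiv e$. So $u$ and the $\ell_i$ are constant and $m_i\equiv e$. ∎

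## References

[ANSSS] M. T. Al Masri, S. Najjar, A. Sabra, M. Said, M. Sattouf, *Functional ordinary differential equations and the design of dichromatic lenses*, arXiv:2608.00753 (2026).

[BO] B. van-Brunt, J. R. Ockendon, *A lens focusing light at two different wavelengths*, J. Math. Anal. Appl. 165 (1992).

[CFL] X. Cabré, E. Fontich, R. de la Llave, *The parameterization method for invariant manifolds III: overview and applications*, J. Differential Equations 218 (2005).

[FM] A. Friedman, J. B. McLeod, *Optimal design of an optical lens*, Arch. Rational Mech. Anal. 99 (1987).

[GS] C. E. Gutiérrez, A. Sabra, *On the existence of dichromatic single element lenses*, arXiv:1801.07223 (2018).

[H] J. H. Hubbard, *Parametrizing unstable and very unstable manifolds*, Moscow Math. J. 5 (2005), 105–124.

[P] H. Poincaré, *Sur une classe nouvelle de transcendantes uniformes*, J. Math. Pures Appl. (4) 6 (1890).

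[R] J. C. W. Rogers, *Existence, uniqueness, and construction of the solution of a system of ordinary functional differential equations, with application to the design of perfectly focusing symmetric lenses*, IMA J. Appl. Math. 41 (1988).

[S] G. Schulz, *Achromatic and sharp real imaging of a point by a single aspheric lens*, Appl. Opt. 22 (1983).
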